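\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Robustness and the critical intensity in the random length worms model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random length worms model of B.~R\'ath and S.~Rokob \cite{RR}, a Poisson cloud of simple random walk paths on $\Z^d$ with iid lengths $L$. For every $d\ge2$ and every length distribution, we determine the critical intensity up to a factor depending only on $d$. In particular, for $d\ge5$ the worms percolate at all positive intensities if and only if $\E[L^2]=\infty$, which closes the gap left in \cite{RR}. For $d=4$, they do so if and only if $\E[(L\wedge n)^2]/\log n$ is unbounded. The proofs sort the worms into layers and link long worms through connectors. For $d\le3$, the connectors are sprinkled, following the analysis of spatial preferential attachment by C.~Hirsch and C.~M\"onch \cite{HM}.
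\end{abstract}

\maketitle

\section{Introduction}

Many large networks keep a giant component when almost all of their nodes are removed at random. This property is called \emph{robustness}, and it is caused by a small number of very well connected nodes, the \emph{hubs}. Branching heuristics suggest that robustness sets in when the second moment of the degrees becomes infinite, and scale-free percolation follows this prediction \cite{DHH}. In general, however, geometry interferes. The Poisson Boolean model has a subcritical phase as soon as the balls have finite mean volume \cite{Gou}, and in spatial preferential attachment the threshold depends on the spatial decay of the connection probability \cite{JM,GLM,GM}.

R\'ath and Rokob \cite{RR} introduced a geometric model that comes very close to the branching prediction. In their \emph{random length worms model}, every site of $\Z^d$ emits a Poisson number of simple random walks, whose lengths are independent copies of a random variable $L$. They observe that $\E[L^2]<\infty$ excludes robustness. For $d\ge5$, they also prove a sufficient condition for robustness, which covers
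\begin{equation}\label{eq:RR}
\P(L=\ell)\sim c\,\frac{(\log\log\ell)^{\e}}{\ell^3\log\ell},\qquad \e>0.
\end{equation}
This leaves open whether $\E[L^2]=\infty$ is always sufficient. Pete and Rokob \cite{PR} later showed that it is on nonamenable Cayley graphs. To our knowledge, the question has remained open on $\Z^d$, and no exact criterion was known in dimensions two to four either. The order of the critical intensity has been found for lengths living on a single scale, by Cai and Zhang \cite{CZ} for finitary random interlacements \cite{Bow} and by Erhard and Poisat \cite{EP} for Wiener sausages.

Firstly, we answer the question in the affirmative for all $d\ge5$. More generally, we show that the worms percolate once their truncated second moment, multiplied by the intensity, is large compared with the mean number of intersections of two random walks. Secondly, we prove the converse. Together, these results give the critical intensity up to constants that do not depend on the law of $L$.

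Our percolation proof for $d\le3$ uses the sprinkling step from the distance bound of Hirsch and M\"onch \cite{HM}, which refines the robustness proof of Jacob and M\"orters \cite{JM}. There, the hubs are arranged in layers of doubly exponentially growing size, and two hubs are linked through a weak \emph{connector} that is supplied by sprinkling. We let long worms play the role of hubs. For $d\le3$, one sprinkled connector per link produces an infinite cluster. For $d\ge4$, we use strings of connectors from all layers up to a carefully chosen top layer. For the converse in $d=4$, we pass through doubly exponential layers and show that the connectors below a layer improve its connectivity only by a bounded factor.

Several other ideas are borrowed. Enlarging long worms by shorter ones is already central in \cite{RR}. Second moment estimates for oriented paths go back to \cite{CD}, see also \cite{BPP}. Our converse for $d\le3$ rests on the recursion of Gou\'er\'e \cite{Gou}.

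Section \ref{sec:model} defines the model and states the two main results. They are proved in Sections \ref{sec:super} and \ref{sec:sub}. Section \ref{sec:ext} answers a related question from \cite{PR} and lists open problems. The appendix contains standard tools and an estimate for random walks in $\Z^4$.

\section{Model definition and main results}\label{sec:model}

\subsection{Definition}
Let $d\ge2$ and let $L$ take values in $\{1,2,\dots\}$. A \emph{worm} of \emph{length} $\ell$ is a nearest-neighbour path $w=(w_0,\dots,w_{\ell-1})$ in $\Z^d$. We often identify it with the set of its sites. Put $\nu(w)=\P(L=\ell)(2d)^{-(\ell-1)}$ and consider a Poisson process of worms with intensity measure $v\nu$, where $v>0$.

The worms \emph{percolate} if their union contains an infinite nearest-neighbour connected set. By ergodicity, this event has probability $0$ or $1$. The \emph{critical intensity} $v_c$ is the infimum of all $v$ for which it has probability $1$, and the model is \emph{robust} if $v_c=0$. The starting points of the worms form a Bernoulli site percolation with parameter $1-\mathrm e^{-v}$. Hence, there is $v_0=v_0(d)$ such that the worms percolate for all $v\ge v_0$.

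Throughout, $X$ and $X'$ are independent simple random walks started at the origin. We write $X[0,n)=\{X_0,\dots,X_{n-1}\}$, $p_t(y)=\P(X_t=y)$ and $G_n=\sum_{t<n}p_t$. The Euclidean norm is $|\cdot|$, and $y^{(i)}$ is the $i$th coordinate of $y$. The constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line.

\subsection{Percolation}
Up to constants, the mean number of intersections of $X$ and $X'$ before time $n$ is
\[
I_2(n)=n,\qquad I_3(n)=\sqrt n,\qquad I_4(n)=\log(2n),\qquad I_d(n)=1\quad\text{for }d\ge5.
\]
The length distribution enters our results through
\[
\sigma=\sup_{n\ge1}\frac{\E[(L\wedge n)^2]}{I_d(n)}\in[1,\infty].
\]
For $d\ge5$, this is $\E[L^2]$. For $d\in\{2,3\}$, the bounds $n^2\P(L\ge n)\le\E[(L\wedge n)^2]\le\sum_{j\le n}2j\P(L\ge j)$ give
\begin{equation}\label{eq:lowsigma}
c\,\sigma\le\sup_{n\ge1}n^{d/2}\,\P(L\ge n)\le\sigma .
\end{equation}

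\begin{theorem}[Percolation]\label{thm:super}
For every $d\ge2$ there is $C=C(d)$ such that $v_c\le C/\sigma$ for every law of $L$.
\end{theorem}

The following heuristic explains the form of $\sigma$. Let $n^2g$ be the number of relative positions in which two worms of length $n$ are linked. If only direct intersections count, then $1/g\approx I_d(n)$. Now, admit a layer of connectors that contributes $a$ to $v\E[L^2]$. Links with $0,1,2,\dots$ of these connectors turn $g$ into $g+gag+gagag+\cdots$, so that $1/g$ decreases by $a$. After all layers up to length $n$ have been added, $1/g$ should therefore be about $I_d(n)-v\E[(L\wedge n)^2]$, with unspecified constants in front of both terms. We expect percolation when this difference reaches zero.

\subsection{Absence of percolation}
The number of worms through the origin is Poisson distributed with mean $v\E[\#X[0,L)]$. For $d=2$, the mean of $\#X[0,\ell)$ is of order $\ell/\log(2\ell)$ \cite{DE}. Thus, the worms cover the plane at every intensity if $\E[L/\log(2L)]=\infty$. Apart from this degenerate case, Theorem \ref{thm:super} is sharp.

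\begin{theorem}[Absence of percolation]\label{thm:sub}
For every $d\ge2$ there is $c=c(d)>0$ such that $v_c\ge c/\sigma$ for every law of $L$, provided that $\E[L/\log(2L)]<\infty$ if $d=2$.
\end{theorem}

Combining the two theorems with \eqref{eq:lowsigma} identifies the robust regime.

\begin{corollary}[Robustness]\label{cor}
The model is robust if and only if
\begin{enumerate}
\item $\E[L^2]=\infty$, for $d\ge5$;
\item $\limsup_{n\to\infty}\E[(L\wedge n)^2]/\log n=\infty$, for $d=4$;
\item $\limsup_{n\to\infty}n^{3/2}\P(L\ge n)=\infty$, for $d=3$;
\item $\limsup_{n\to\infty}n\P(L\ge n)=\infty$ or $\E[L/\log(2L)]=\infty$, for $d=2$.
\end{enumerate}
\end{corollary}

For instance, for $d\ge5$ a law of the form \eqref{eq:RR} with $\e\in\mathbb R$ is robust exactly when $\e\ge-1$. For $d=4$, the law $\P(L=\ell)\sim c\ell^{-3}$ is not robust although its second moment is infinite, and any additional factor tending to infinity makes it robust. If $L$ is geometric with mean $T$, then $v_c$ is of order $I_d(T)/T^2$, in agreement with \cite{CZ}.

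\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

In Section \ref{sec:main} we derive the theorem from four propositions, which are then proved in Sections \ref{sec:top}--\ref{sec:low}. We may assume that $v\le v_0$.

\subsection{The main argument}\label{sec:main}
Let $d\ge4$. We apply the second moment method to chains of intersecting worms. In general, two chains can pass through their common worms in different orders. To prevent this, we keep only worms that point in the first coordinate direction.

For $k\ge0$ put $r_k=2^k$ and $n_k=4^k$, and let $\beta=10d+2$. The \emph{$k$th layer} consists of the worms with length in $[\beta n_k,\beta n_{k+1})$. We split the beginning of such a worm into a \emph{tail} of $n_k$ sites, a \emph{neck} of $10dn_k$ steps and a \emph{head} of $n_k$ sites. If the neck leads from $x$ to $x+Z$, then the tail and the head are
\[
(x+T_s)_{0\le s<n_k}\qquad\text{and}\qquad(x+Z+H_t)_{0\le t<n_k},
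\]
where the tail is read backwards. Under the intensity measure, the \emph{position} $x$ is homogeneous on $\Z^d$, the variables $T,Z,H$ are independent, and $T,H$ are simple random walks. Let
\[
D_k=(2\Z)^d\cap\big([6r_k,10r_k)\times[0,4r_k)^{d-1}\big).
\]
We discard the worm unless $\max_s|T_s|\le2r_k$, $\max_t|H_t|\le2r_k$ and $Z\in D_k$. If it passes this test, we retain it independently with probability $\min_{z\in D_k}p_{10dn_k}(z)/p_{10dn_k}(Z)$.

The retained worms are the \emph{darts of order $k$}. They form a Poisson process. For a dart, $T,Z,H$ are still independent, $Z$ is uniform on $D_k$, and by \eqref{eq:max} each of $T,H$ is a simple random walk conditioned on an event of probability at least $3/4$. By \eqref{eq:lclt}, the intensity $\rho_k$ of these darts per position satisfies
\begin{equation}\label{eq:rho}
\rho_k\ge cv\,\P(\beta n_k\le L<\beta n_{k+1}).
\end{equation}
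We measure the contributions of the $k$th layer to the second moment and to $I_d$ by
\[
a_k=\rho_kn_k^2\qquad\text{and}\qquad\iota_k=r_k^{4-d}.
\]
The first step is to select a top layer $K$ such that the former dominate the latter on every range of layers ending at $K$.

\begin{proposition}[Top layer]\label{prop:top}
Let $\Lambda\ge1$. If $v\sigma>C\Lambda$, then there is $K\ge0$ such that $A_h=\sum_{k=h}^Ka_k$ and $J_h=\sum_{k=h}^K\iota_k$ satisfy
\begin{equation}\label{eq:top}
A_h\ge\Lambda J_h\qquad\text{and}\qquad A_h\ge\tfrac1{10}\big(\tfrac9{10}\big)^{h-k}A_k\qquad\text{for all }0\le k\le h\le K.
\end{equation}
\end{proposition}

From now on, we use only darts of order at most $K$ and write $A=A_0$. A \emph{chain} is a finite sequence of darts, each with one marked tail index and one marked head index. We require that the marked tail site of the first dart is the origin, and that the marked head site of each dart is the marked tail site of the next. Let $Y_N$ be the number of chains of $N$ darts.

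Call $x^{(1)}+3r_k$ the \emph{waist} of a dart of order $k$ at position $x$. In the first coordinate, the tail lies at least $r_k$ below the waist and the head at least $r_k$ above it. Hence, the waists increase strictly along every chain.

The marked sites are described by the following random walk $S$, started at the origin. For each step, choose the order $k$ with probability $a_k/A$, sample $T,Z,H$ as for a dart of order $k$, choose $s,t<n_k$ uniformly and independently, and move by $Z+H_t-T_s$. Let $U(y)=\sum_{i\ge0}\P(S_i=y)$ and
\[
f(k,k')=\E\Big[\sum_{z\in\Z^d}\Big(\sum_{t<n_k}\sum_{s<n_{k'}}U(z+T_s-H_t)\Big)^2\Big],
\]
where $H$ is a head of order $k$ and $T$ is an independent tail of order $k'$. Thus, $f$ is the weight of all pairs of strings of connectors between two hubs. Finally, set $M(k,k')=\rho_{k'}A^{-2}f(k,k')$.

\begin{proposition}[Moments of the chain count]\label{prop:mom}
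For all $N\ge1$ we have $\E[Y_N]=A^N$ and
\[
\E[Y_N^2]\le A^{2N}\Big(1+n_K^2\sum_{m\ge1}\sum_{k\le K}M^m(0,k)\Big),
\]
where $M^m$ is the $m$th power of the matrix $(M(k,k'))_{k,k'\le K}$.
\end{proposition}

\begin{proposition}[Connectors between two hubs]\label{prop:conn}
If \eqref{eq:top} holds, then for all $k,k'\le K$,
\[
M(k,k')\le\frac C\Lambda\,\frac{n_k}{n_{k'}}\,\frac{a_{k'}}{A_k\vee A_{k'}}.
\]
\end{proposition}

In low dimensions, one layer is enough.

\begin{proposition}[Single layer]\label{prop:single}
Let $d\in\{2,3\}$. There is $\Lambda=\Lambda(d)$ such that the worms percolate if $vm^{d/2}\P(L\ge m)\ge\Lambda$ for some $m\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:super}]
For $d\in\{2,3\}$, combine Proposition \ref{prop:single} with \eqref{eq:lowsigma}.

For $d\ge4$, we use the test function from Hardy's inequality and put $\psi(k)=n_kA_k^{-1/2}$. Since $a_{k'}=A_{k'}-A_{k'+1}$ with $A_{K+1}=0$, and since the integrand below is decreasing, Proposition \ref{prop:conn} gives
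\[
\sum_{k'\le K}M(k,k')\psi(k')\le\frac{Cn_k}\Lambda\sum_{k'\le K}\frac{a_{k'}}{\sqrt{A_{k'}}\,(A_k\vee A_{k'})}
\le\frac{Cn_k}\Lambda\int_0^\infty\frac{\dd t}{\sqrt t\,(A_k\vee t)}=\frac{4C}\Lambda\psi(k).
\]
Fix $\Lambda=\Lambda(d)$ such that the right-hand side is at most $\psi(k)/2$, and let $v\sigma$ be large enough for Proposition \ref{prop:top}. Then, $\sum_kM^m(0,k)\le2^{-m}\psi(0)/\min_k\psi(k)$. By Proposition \ref{prop:mom},
\[
\inf_{N\ge1}\P(Y_N>0)\ge\inf_{N\ge1}\frac{\E[Y_N]^2}{\E[Y_N^2]}>0.
\]
A chain of $N$ darts connects the origin to a site with first coordinate at least $2N$. Hence, the cluster of the origin is infinite with positive probability.
\end{proof}

\subsection{Proof of Propositions \ref{prop:top} and \ref{prop:mom}}\label{sec:top}

\begin{proof}[Proof of Proposition \ref{prop:top}]
We first claim that there is $K_0\ge0$ with
\begin{equation}\label{eq:K0}
\sum_{k\le K_0}a_k\ge10\Lambda\sum_{k\le K_0}\iota_k .
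\end{equation}
Otherwise, \eqref{eq:rho} yields $v\E[L^2;L\le n]\le v_0\beta^2+C\Lambda I_d(n)\le C\Lambda I_d(n)$ for all $n$. Since $I_d(2^{j+1}n)\le(j+2)I_d(n)$, we also get
\[
vn^2\P(L>n)\le\sum_{j\ge0}4^{-j}v\E[L^2;L\le2^{j+1}n]\le C\Lambda I_d(n).
\]
Thus $v\sigma\le C\Lambda$, contrary to the assumption.

Let $K_0$ be minimal with \eqref{eq:K0} and put $B_h=\sum_{k=h}^{K_0}a_k$. By minimality, $B_h\ge10\Lambda\sum_{k=h}^{K_0}\iota_k$ for all $h\le K_0$. As $B_{K_0+1}=0$, there is a smallest $K\le K_0$ with $B_{K+1}<\frac9{10}B_K$. For $h\le K$,
\[
A_h=B_h-B_{K+1}\ge B_h/10.
\]
This gives the first inequality in \eqref{eq:top}. The second one follows because $B_h\ge(9/10)^{h-k}B_k$ and $B_k\ge A_k$ for $k\le h\le K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
The total intensity of marked darts with marked tail site $y$ and marked head site $y'$ is $A\,\P(S_1=y'-y)$. Therefore, a string of $i\ge0$ marked darts from $y$ to $y'$ has total intensity $A^i\P(S_i=y'-y)$. The darts in a chain are distinct, so the multivariate Mecke formula \cite[Theorem 4.4]{LP} gives $\E[Y_N]=A^N$.

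Next, consider an ordered pair of chains having exactly $m$ darts in common, possibly with different marks. The pairs with $m=0$ contribute $A^{2N}$. For $m\ge1$, the common darts $u_1,\dots,u_m$ appear in both chains in the order of their waists. They cut the first chain into strings of $i_0,\dots,i_m$ darts and the second into strings of $j_0,\dots,j_m$ darts, where both sequences sum to $N-m$. For given values of these numbers, the pair consists of $2N-m$ distinct darts, and the Mecke formula applies again.

We first integrate over the strings. This produces the factor $A^{2(N-m)}$ and a transition probability of $S$ for every string except the two final ones. Those have free endpoints, and the choice of their starting marks in the head of $u_m$ contributes at most $n_K^2$. Summing over $i_0,\dots,i_{m-1}$ and $j_0,\dots,j_{m-1}$ without constraint replaces each transition probability by $U$.

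Write $u_l=(x_l,T^l,Z^l,H^l)$, and regard the origin as the head of a dart $u_0$ of order $0$. After summing over the marks, the two strings between $u_{l-1}$ and $u_l$ contribute
\[
\Big(\sum_{s,t}U\big(x_l-x_{l-1}-Z^{l-1}+T^l_s-H^{l-1}_t\big)\Big)^2 .
\]
Now, we sum over $x_m,\dots,x_1$ in this order. Afterwards, the $l$th factor depends only on $(H^{l-1},T^l)$, and these pairs are independent given the orders $k_l$ of the darts $u_l$. Hence, the pairs of chains with $m$ common darts contribute at most
\[
A^{2(N-m)}n_K^2\sum_{k_1,\dots,k_m\le K}\prod_{l=1}^m\rho_{k_l}f(k_{l-1},k_l)=A^{2N}n_K^2\sum_{k\le K}M^m(0,k).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:conn}}
Let $S'$ be an independent copy of $S$ and put
\[
V(y)=\sum_{z}U(z)U(z+y)=\sum_{i,j\ge0}\P(S_i-S'_j=y).
\]
Each of the two walks needs about $A/A_h$ steps to meet a layer of index at least $h$, and such layers drive the walks apart on the scale $r_h$. The next lemma makes this precise. Let $\mathcal T_0=\{0,1\}$ and $\mathcal T_h=[2n_{h-1},2n_h)\cap\Z$ for $h\ge1$.

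\begin{lemma}[Separation of two strings]\label{lem:sep}
If $h\le K$ and $m\in\mathcal T_h$, then $\E[V(X_m)]\le Cr_h^{-d}(A/A_h)^2$.
\end{lemma}

\begin{proof}
Write $r=r_h$ and $q=A_h/A$. By \eqref{eq:gauss}, $p_m(y)\le Cr^{-d}\mathrm e^{-|y|_1/r}$. So, it suffices to show that
\begin{equation}\label{eq:pairs}
\sum_{i,j\ge0}\E\big[\mathrm e^{-|S_i-S'_j|_1/r}\big]\le Cq^{-2}.
\end{equation}
Call a step \emph{big} if its order is at least $h$, which has probability $q$. Let $\xi_i$ count the big steps among the first $i$ steps of $S$.

Condition on everything except the coordinates $2,\dots,d$ of the necks of these $\xi_i$ steps. These coordinates are independent, and each falls into any given interval of length $r$ with probability at most $1/2$. By the Kolmogorov--Rogozin inequality \eqref{eq:KR}, applied in each of the $d-1$ directions,
\[
\E\big[\mathrm e^{-|S_i-S'_j|_1/r}\big]\le C\,\E\Big[(1+\xi_i)^{-(d-1)/2}\exp\big(-|S_i^{(1)}-(S'_j)^{(1)}|/r\big)\Big].
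\]
The first coordinate of $S'$ is increasing, and every big step increases it by at least $2r$. Hence, it spends on average at most $1/q$ steps in any interval of length $r$. Given $S$, the exponentials therefore have an expected sum over $j$ of at most $C/q$.

Finally, $(\xi_i)_{i\ge0}$ stays at each value for $1/q$ steps on average. Thus, the left-hand side of \eqref{eq:pairs} is at most $Cq^{-2}\sum_{b\ge0}(1+b)^{-(d-1)/2}$. The series converges because $d\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Expanding the square gives
\[
f(k,k')=\sum_{t,t'<n_k}\sum_{s,s'<n_{k'}}\E\big[V(T_s-T_{s'}-H_t+H_{t'})\big].
\]
We remove the conditioning on $T$ and $H$ at the cost of a factor $(4/3)^2$. Then, the argument of $V$ is distributed as $X_{|s-s'|+|t-t'|}$, so that
\[
f(k,k')\le8n_kn_{k'}\sum_{i<n_k}\sum_{j<n_{k'}}\E[V(X_{i+j})].
\]
Put $\kappa=k\wedge k'$. Every sum $i+j$ lies in some $\mathcal T_h$ with $h\le K$, and at most $Cn_hn_{h\wedge\kappa}$ pairs $(i,j)$ have their sum in $\mathcal T_h$. Since $n_h^2r_h^{-d}=\iota_h$, Lemma \ref{lem:sep} yields
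\[
f(k,k')\le Cn_kn_{k'}A^2\Big(\sum_{h\le\kappa}\frac{\iota_h}{A_h^2}+\sum_{\kappa<h\le K}4^{\kappa-h}\frac{\iota_h}{A_h^2}\Big).
\]
In the second sum, $\iota_h\le\iota_\kappa$. By the second inequality in \eqref{eq:top} and $4\cdot(9/10)^2>1$, this sum is at most $C\iota_\kappa/A_\kappa^2$ and can be absorbed into the first one.

In the first sum, $A_h\ge A_\kappa\vee\Lambda J_h$ and $\iota_h=J_h-J_{h+1}$, where $J_{K+1}=0$. Therefore,
\[
\sum_{h\le\kappa}\frac{\iota_h}{A_h^2}\le\int_0^\infty\frac{\dd t}{(A_\kappa\vee\Lambda t)^2}=\frac2{\Lambda A_\kappa}.
\]
The claim follows from $A_\kappa=A_k\vee A_{k'}$ and $\rho_{k'}=a_{k'}/n_{k'}^2$.
\end{proof}

\subsection{Sprinkling and 2-connections}\label{sec:low}
For $d\le3$, we can use the sprinkling scheme of \cite{HM}: black hubs are joined by single red connectors.

\begin{proof}[Proof of Proposition \ref{prop:single}]
Since $v\le v_0$, the number $m$ is large if $\Lambda$ is. Put $r=\lfloor\sqrt{m/2}\rfloor$ and $n=r^2$, and partition $\Z^d$ into boxes of side length $r$. We keep only worms of length at least $2n$. On average, at least $c\Lambda$ of them start in each box. Give each of them, independently and uniformly, the colour black or one of $d$ shades of red.

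The initial piece $(w_s)_{s<n}$ of a black worm is a \emph{hub} if
\[
\max_{s<n}|w_s-w_0|\le2r\qquad\text{and}\qquad\sum_{s,s'<n}G_n(w_{s'}-w_s)\le C_0n^{3-d/2}.
\]
The sum has mean at most $2n\sum_{i,j<n}p_{i+j}(0)\le Cn^{3-d/2}$. Hence, for a suitable $C_0=C_0(d)$, a black worm provides a hub with probability at least $1/2$.

Fix a hub $w$ and a site $y$ with $|y-w_0|\le20r$. Let $R$ count the pairs $(s,t)$ with $s<n$, $n/2\le t<n$ and $y+X_t=w_s$. By \eqref{eq:gauss} and \eqref{eq:lclt},
\[
\E[R]\ge cn^{2-d/2}\qquad\text{and}\qquad\E[R^2]\le Cn^{1-d/2}\sum_{s,s'<n}G_n(w_{s'}-w_s)\le Cn^{4-d}.
\]
Thus, $y+X[0,n)$ meets $w$ with probability at least $c$. By the strong Markov property, if two hubs start in adjacent boxes, then a red worm starting in one of these boxes meets both with probability at least $c^2$.

Call a box open if a hub starts in it, and select one such hub. The boxes are open independently, with probability at least $1-\mathrm e^{-c\Lambda}$. For open boxes $B$ and $B+re_i$, call the bond between them open if a worm of the $i$th shade of red starts in $B$ and meets both selected hubs. Given the black worms, these bonds are open independently, with probability at least $1-\mathrm e^{-c\Lambda}$. For large $\Lambda$, this site-bond percolation has an infinite cluster.
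\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

For $d\ge5$, the theorem is the branching bound from \cite{RR}. The main work lies in dimension four, where the second moment may be infinite. There, we add the worms in doubly exponential layers and keep track of how well two hubs are linked by the layers added so far.

Two subsets of $\Z^d$ \emph{touch} if their $\ell^1$-distance is at most $1$. We write $B\lra_nB'$ if there are $j\ge0$ worms $w^1,\dots,w^j$ of length at most $n$ in the Poisson process such that consecutive members of $B,w^1,\dots,w^j,B'$ touch. For finite sets $B,B'$ let
\[
h_n(B,B')=\sum_{z\in\Z^d}\P(B\lra_nB'+z)\qquad\text{and}\qquad\chi_n=h_n(\{0\},\{0\}).
\]
The function $h_n$ is symmetric. In each argument, it is increasing, translation invariant and subadditive under unions. In particular, $h_n(B,B')\le\#B\,\#B'\chi_n$. Moreover, $\chi_0=2d+1$.

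\begin{lemma}[Adding a layer]\label{lem:layer}
Let $0\le n<N\le\infty$, and let $\mu$ be the restriction of $v\nu$ to the worms that start at the origin and have length in $(n,N]$. Then,
\begin{equation}\label{eq:layer}
h_N(B,B')\le h_n(B,B')+\sum_{m\ge1}\int h_n(B,w^1)h_n(w^1,w^2)\cdots h_n(w^m,B')\,\mu(\dd w^1)\cdots\mu(\dd w^m).
\end{equation}
\end{lemma}

\begin{proof}
Take a shortest sequence of worms realising $B\lra_NB'+z$. Its members are distinct. Let $w^1,\dots,w^m$ be those of length greater than $n$. Then, the presence of these worms and the events $B\lra_nw^1$, $w^1\lra_nw^2,\dots,w^m\lra_nB'+z$ occur disjointly. Distinct worms $w$ are present independently, each with probability at most $v\nu(w)$. Now, apply the BK inequality \eqref{eq:BK} and sum over $z$ and $w^1,\dots,w^m$.
\end{proof}

With $n=0$, the lemma shows that
\begin{equation}\label{eq:branch}
\chi_N\le2(2d+1)\qquad\text{if}\qquad(2d+1)\,v\,\E[L^2;L\le N]\le1/2.
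\end{equation}
To go beyond this bound, we use a rigorous version of the quantity $g$ from Section \ref{sec:model}, namely
\[
g_n=n^{-2}\,\big\|h_n(X[0,n),X'[0,n))\big\|_2\le\chi_n,
\]
where $\|\cdot\|_2$ is the $L^2$-norm with respect to $X$ and $X'$.

\begin{proposition}[Induction over layers]\label{prop:ind}
Let $d=4$ and $v\sigma\le1$. There are absolute constants $n_*$ and $C_1$ with the following property. Let $n\ge n_*$, $N=n^{17}$ and $\theta=4g_nv\sigma\log(2N)$. If $\chi_n\le\sqrt n$ and $\theta\le1/2$, then
\[
\chi_N\le\sqrt N\qquad\text{and}\qquad g_N\le\frac{C_1}{\log N}+8\theta g_n .
\]
\end{proposition}

\begin{proposition}[Low dimensions]\label{prop:lowsub}
Let $d\in\{2,3\}$, and assume that $\E[L/\log(2L)]<\infty$ if $d=2$. There is $\e=\e(d)>0$ such that the worms do not percolate if $vn^{d/2}\P(L\ge n)\le\e$ for all $n\ge1$.
\end{proposition}

We first deduce the theorem from these statements.

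\begin{proof}[Proof of Theorem \ref{thm:sub}]
For $d\ge5$, use \eqref{eq:branch} with $N=\infty$. For $d\in\{2,3\}$, use Proposition \ref{prop:lowsub} and \eqref{eq:lowsigma}.

Let $d=4$. Put $N_0=n_*\vee18^2$, $N_{j+1}=N_j^{17}$ and $\Gamma=2C_1\vee18\log N_0$. Assume that $v\sigma\le\e$, where $\e\le1$ satisfies $9\e\log(2N_0)\le1/2$ and $72\Gamma\e\le1/272$. We claim that
\begin{equation}\label{eq:IH}
\chi_n\le\sqrt n\quad\text{and}\quad g_n\le\Gamma/\log n\qquad\text{for all }n\in\{N_0,N_1,\dots\}.
\end{equation}
For $n=N_0$, this follows from \eqref{eq:branch}. If it holds for $n$, then $\log(2N)\le18\log n$ gives $\theta\le72\Gamma\e\le1/272$. Hence, Proposition \ref{prop:ind} yields $\chi_N\le\sqrt N$ and
\[
g_N\le\frac{C_1+136\,\theta\Gamma}{\log N}\le\frac\Gamma{\log N},
\]
which proves \eqref{eq:IH}.

For $n=N_j$, the set $\{z:0\lra_nz\}$ is almost surely finite and independent of the worms of length greater than $n$. If the origin lies in an infinite cluster, then one of these worms meets this set. The probability of this event is at most
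\[
\chi_n\,v\E[L;L>n]\le\sqrt n\sum_{i\ge0}\frac{v\E[(L\wedge2^{i+1}n)^2]}{2^in}\le\frac{C\log(2n)}{\sqrt n},
\]
which tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ind}}
The key point is that the lower layers act on a hub of length $N$ essentially by thickening it by a small power of $N$. In dimension four, this changes the intersection probability only by a constant factor.

\begin{lemma}[Links through lower layers]\label{lem:lower}
Let $d=4$, $v\sigma\le1$ and $N=n^{17}$. If $n$ exceeds an absolute constant and $\chi_n\le\sqrt n$, then
\[
\big\|h_n(X[0,N),X'[0,N))\big\|_2\le C_1N^2/\log N .
\]
\end{lemma}

\begin{proof}
Put $R=n^4$. If $0\lra_nz$ and $|z|_1>R$, then a shortest sequence realising this connection contains at least $R/n$ worms. For each of them, say $w$, the presence of $w$ and the events $0\lra_nw$ and $w\lra_nz$ occur disjointly. By the Markov and BK inequalities,
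\[
\sum_{|z|_1>R}\P(0\lra_nz)\le\frac nR\,\chi_n^2\,v\E[L^2;L\le n]\le\frac{n^2\log(2n)}R\le\frac1n.
\]
Writing $\mathbb B_R$ for the $\ell^1$-ball of radius $R$, we deduce that
\begin{equation}\label{eq:thick}
h_n(B,B')\le\#(B-B'+\mathbb B_R)+\#B\,\#B'/n .
\end{equation}

Cut each of $X[0,N)$ and $X'[0,N)$ into $n$ consecutive pieces of length $m=n^{16}=R^4$. Let $\Delta_{ij}$ be the first term in \eqref{eq:thick} for the $i$th piece of $X$ and the $j$th piece of $X'$. Lemma \ref{lem:sausage} gives $\E[\Delta_{ij}]\le Cm^2/\log m$ and $\E[\Delta_{ij}^2]\le Cm^4$. Moreover, $\Delta_{ij}$ and $\Delta_{i'j'}$ are independent if $i\ne i'$ and $j\ne j'$. Hence, $\sum_{i,j}\Delta_{ij}$ has variance at most $Cn^3m^4$, and
\[
\big\|h_n(X[0,N),X'[0,N))\big\|_2\le\Big\|\sum_{i,j}\Delta_{ij}\Big\|_2+\frac{N^2}n\le\frac{CN^2}{\log N}+\frac{CN^2}{\sqrt n}\le\frac{C_1N^2}{\log N}.\qedhere
\]
\end{proof}

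\begin{proof}[Proof of Proposition \ref{prop:ind}]
Let $\mu$ be as in Lemma \ref{lem:layer}, and put $b=v\E[L^2;n<L\le N]\le v\sigma\log(2N)$. A walk of length $\ell\ge n$ is covered by at most $2\ell/n$ walks of length $n$. By subadditivity and Minkowski's inequality,
\begin{equation}\label{eq:chop}
\big\|h_n(X[0,\ell),X'[0,\ell'))\big\|_2\le4\ell\ell'g_n\qquad\text{for all }\ell,\ell'\ge n.
\end{equation}
Thus, the operator on $L^2(\mu)$ with kernel $h_n$ has Hilbert--Schmidt norm at most $4g_nb\le\theta\le1/2$. Summing the geometric series in \eqref{eq:layer} gives
\[
h_N(B,B')\le h_n(B,B')+2\phi(B)\phi(B'),\qquad\text{where }\phi(B)=\|h_n(B,\cdot)\|_{L^2(\mu)}.
\]
First, $\phi(\{0\})^2\le\chi_n^2b$, so that $\chi_N\le\sqrt n+2n\log(2N)\le\sqrt N$ for large $n$.

Second, \eqref{eq:chop} shows that $\E[\phi(X[0,N))^2]\le16N^2g_n^2b\le4N^2\theta g_n$. Since $X$ and $X'$ are independent, the same quantity bounds the $L^2$-norm of $\phi(X[0,N))\phi(X'[0,N))$. Together with Lemma \ref{lem:lower}, this proves the estimate for $g_N$.
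\end{proof}

\subsection{Proof of Proposition \ref{prop:lowsub}}
We apply the recursion of \cite{Gou} to the worms of small diameter and then treat the remaining worms separately. Diameters refer to the maximum norm. We write $Q_r=[-r,r]^d\cap\Z^d$ and $\partial Q_r=Q_r\setminus Q_{r-1}$.

\begin{proof}[Proof of Proposition \ref{prop:lowsub}]
The assumption gives $v\le\e$. Splitting the range of $L$ dyadically, it also gives
\begin{equation}\label{eq:diam}
v\E\big[\mathrm e^{-cr^2/L}\big]\le\e\sum_{j\ge0}2^{-jd/2}\exp(-cr^22^{-j-1})\le C\e r^{-d}.
\end{equation}
By \eqref{eq:max}, the worms of diameter greater than $r$ thus have intensity at most $C\e r^{-d}$ per starting point.

Let $\pi(r)$ be the probability that the worms of diameter at most $r$ cover a path from $Q_{10r}$ to $\partial Q_{20r}$. This event depends only on worms contained in $Q_{21r}$. In particular, $\pi(1)\le C\e$.

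Suppose that the event defining $\pi(10r)$ occurs and that no worm of diameter greater than $r$ starts in $Q_{210r}$. Cover each of $\partial Q_{100r}$ and $\partial Q_{200r}$ by at most $C$ translates of $Q_{10r}$ centred on it. The path meets one box from each cover. Hence, two translates of the event defining $\pi(r)$ occur, and they are independent because their centres are at least $100r$ apart. Consequently,
\[
\pi(10r)\le C\pi(r)^2+C\e .
\]
For small $\e$, induction gives $\pi(10^h)\le2C\e$ for all $h\ge0$.

If the worms percolate, then the probability that $Q_{10r}$ meets an infinite cluster tends to $1$. This probability is at most $\pi(r)+\lambda(r)$, where
\[
\lambda(r)=v\E\big[\#(X[0,L)+Q_{20r});\ \diam X[0,L)>r\big]
\]
is the mean number of worms of diameter greater than $r$ that meet $Q_{20r}$. It remains to show that $\liminf_h\lambda(10^h)\le C\e$.

Given $L=\ell<r^2$, the expectation is at most $Cr^d\mathrm e^{-cr^2/\ell}$, by \eqref{eq:max} and the Cauchy--Schwarz inequality. By \eqref{eq:diam}, these lengths contribute at most $C\e$.

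Now, let $\ell\ge r^2$. Summed over all starting points, a walk of length $2\ell$ spends time $2\ell\,\#Q_{20r}$ in $Q_{20r}$. By \eqref{eq:lclt}, a walk that has entered this box spends there on average at least $c\sum_{t=1}^\ell(1\wedge r^dt^{-d/2})$ of the next $\ell$ time units. Hence,
\[
\E\big[\#(X[0,\ell)+Q_{20r})\big]\le
\begin{cases}C\ell r,&d=3,\\ C\ell/\log(2\ell/r^2),&d=2.\end{cases}
\]
For $d=3$, we conclude by noting that $vr\E[L;L\ge r^2]\le C\e$.

For $d=2$, put $b_k=v\E[L;100^k\le L<100^{k+1}]$. The lengths $\ell\ge100^h$ contribute at most $C\Phi_h$ to $\lambda(10^h)$, where $\Phi_h=\sum_{k\ge h}b_k/(k-h+1)$. For $j\ge1$,
\[
4^{-j}\sum_{4^j\le h<2\cdot4^j}\Phi_h\le Cj\sum_{4^j\le k<4^{j+1}}\frac{b_k}k+2\sum_{k\ge4^{j+1}}\frac{b_k}k .
\]
The moment assumption gives $\sum_{k\ge1}b_k/k<\infty$. Since $\sum_j1/j=\infty$, the right-hand side tends to $0$ along a subsequence. Hence, $\liminf_h\Phi_h=0$.
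\end{proof}

\section{Extensions and open problems}\label{sec:ext}

\subsection{Other shapes}
Replacing the worms by other random connected sets gives the \emph{Poisson zoo} of \cite{RR}. Pete and Rokob \cite{PR} prove that on nonamenable free products an infinite second moment of the volume forces robustness, whatever the shapes are. They ask whether this holds on every nonamenable Cayley graph. The layer argument of Section \ref{sec:sub} shows that it does not: take $\mathbb H$ to be the $4$-regular tree in the following result.

\begin{proposition}[Parallel segments]
Let $\mathbb H$ be a locally finite Cayley graph. From each site of $\mathbb H\times\Z$, start a Poisson$(v)$ number of segments in the $\Z$-direction with iid lengths $L$. There is a law with $\E[L^2]=\infty$ and $v_c>0$.
\end{proposition}

\begin{proof}
We choose lengths $1=\ell_0<\ell_1<\cdots$ recursively, put $\P(L=\ell_k)=\ell_k^{-2}$ for $k\ge1$, and give the remaining mass to $\ell_0$. Then, $\E[L^2]=\infty$. By monotonicity, we may raise the intensity of the segments of length $1$ to $v$. We use the notation of Section \ref{sec:sub} and fix $v>0$ with $\chi_1<\infty$.

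Suppose that $\chi=\chi_{\ell_k}$ is finite. Let $\tau(t,z)$ be the probability that the origin is related to $(t,z)\in\mathbb H\times\Z$ by $\lra_{\ell_k}$, and put $\bar\tau(t)=\sum_z\tau(t,z)$. Fix a segment $w$ of length $\ell$ and sum over all segments $w'$ of this length. Distinguishing whether their offset in the $\Z$-direction exceeds $2\ell$ gives
\[
\frac v{\ell^2}\sum_{w'}\P(w\lra_{\ell_k}w')\le5v\sum_{t}\big(\ell^{-1}\wedge\bar\tau(t)\big)+v\sum_t\sum_{|z|>\ell}\tau(t,z).
\]
By dominated convergence, the right-hand side tends to $0$ as $\ell\to\infty$. Choose $\ell_{k+1}>\ell_k\vee2^{k+1}\chi$ such that it is at most $1/2$. The proof of Lemma \ref{lem:layer} then gives $\chi_{\ell_{k+1}}\le\chi+2v\chi^2<\infty$, so the recursion continues.

As at the end of the proof of Theorem \ref{thm:sub}, the origin lies in an infinite cluster with probability at most $\chi_{\ell_k}\sum_{j>k}v/\ell_j\le v2^{-k}$, for every $k$.
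\end{proof}

\subsection{Open problems}
The darts in Section \ref{sec:super} rely on a coordinate direction. It would be interesting to know whether $\E[L^2]=\infty$ characterises the robustness of worms on all Cayley graphs of at least five-dimensional volume growth.

Our chains certify percolation, but they are not designed to be short. For tails heavier than the threshold in Corollary \ref{cor}, one may ask how many worms are needed to join two sites at distance $r$. The comparison with \cite{HM} suggests a regime in which this number is of order $\log\log r$. We do not know what to expect when the second moment diverges slowly.

\appendix
\section{Appendix}

We first state the standard tools used above. For simple random walk, see for instance \cite{LL},
\begin{align}
p_t(y)&\le C(t+1)^{-d/2}\mathrm e^{-c|y|^2/(t+1)},\label{eq:gauss}\\
p_t(y)&\ge c(d,\alpha)(t+1)^{-d/2}\qquad\text{if }|y|\le\alpha\sqrt t\text{ and }p_t(y)>0,\label{eq:lclt}\\
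\P\big(\max_{s\le t}|X_s|\ge r\big)&\le\min\big\{t/r^2,\,C\mathrm e^{-cr^2/t}\big\}.\label{eq:max}
\end{align}
Suppose that $\zeta_1,\dots,\zeta_m$ are independent real random variables, each of which lies in any given closed interval of length $r$ with probability at most $1/2$. The Kolmogorov--Rogozin inequality \cite{Rog} states that
\begin{equation}\label{eq:KR}
\sup_{x\in\mathbb R}\P(\zeta_1+\dots+\zeta_m\in[x,x+r])\le C(1+m)^{-1/2}.
\end{equation}
Finally, let $E_1,\dots,E_m$ be increasing events of countably many independent bits, each witnessed by finitely many bits whenever it occurs. The BK inequality \cite{BK} states that
\begin{equation}\label{eq:BK}
\P(E_1,\dots,E_m\text{ occur with disjoint witnesses})\le\P(E_1)\cdots\P(E_m).
\end{equation}

The next lemma is a version for thickened paths of the classical intersection estimate in four dimensions \cite{Law}. We include its proof.

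\begin{lemma}[Thickened walks in $\Z^4$]\label{lem:sausage}
Let $d=4$, $R\le m^{1/4}$ and $\Delta=\#(X[0,m)-X'[0,m)+\mathbb B_R)$. Then, for large $m$,
\[
\E[\Delta]\le Cm^2/\log m\qquad\text{and}\qquad\E[\Delta^2]\le Cm^4 .
\]
\end{lemma}

\begin{proof}
The second bound follows from $\Delta\le C(1+R+\max_{t<m}|X_t|+\max_{t<m}|X'_t|)^4$ and \eqref{eq:max}. For the first one, put
\[
\gamma=\min_{s<m,\ |y|\le R}\ \sum_{t<m}G_m(X_{s+t}-X_s-y).
\]
Let $W_z$ count the pairs $(s,t)\in[0,2m)^2$ with $X_s=X'_t+z$, so that $\sum_zW_z=4m^2$. A site $z$ is counted by $\Delta$ if and only if $X'+z$ enters $X[0,m)+\mathbb B_R$ before time $m$. By the strong Markov property at the entrance time,
\[
\E[W_z\mid X]\ge\gamma\,\P(z\text{ is counted}\mid X).
\]
Hence, $\E[\Delta\mid X]\le4m^2/\gamma$. In view of the second bound and the Cauchy--Schwarz inequality, it suffices to prove that $\P(\gamma<c\log m)\le1/m$.

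By a union bound, it is enough to treat $s=0$ with failure probability at most $m^{-2}$. Consider the integers $j$ with $m^{1/4}\le2^j\le m^{1/3}$. Their number $J$ is at least $(\log_2m)/13$. Let $\tau_j$ be the first time at which $|X|\ge2^j$, and call $j$ \emph{fast} if $\tau_{j+1}-\tau_j<\eta4^j$.

By \eqref{eq:max}, given the walk up to time $\tau_j$, the index $j$ is fast with probability at most $4\eta$. Thus, at least half of the indices are fast with probability at most $2^J(4\eta)^{J/2}$. This is at most $m^{-3}$ for a small absolute constant $\eta$. Moreover, the walk leaves the ball of radius $2m^{1/3}$ with probability at least $1/2$ in every period of $Cm^{2/3}$ steps. So, all $\tau_{j+1}$ are smaller than $m$, except with probability $\exp(-cm^{1/3})$.

For $\tau_j\le t<\tau_{j+1}$ and $|y|\le R$, we have $|X_t-y|\le3\cdot2^j$, and \eqref{eq:lclt} gives $G_m(X_t-y)\ge c4^{-j}$. Hence, outside the two exceptional events, each of at least $J/2$ indices contributes $c\eta$ or more to the sum defining $\gamma$, uniformly in $y$.
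\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} I.~Benjamini, R.~Pemantle, and Y.~Peres. Unpredictable paths and percolation. \emph{Ann. Probab.}, 26:1198--1211, 1998.

\bibitem{BK} J.~van~den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{Bow} L.~Bowen. Finitary random interlacements and the Gaboriau--Lyons problem. \emph{Geom. Funct. Anal.}, 29:659--689, 2019.

\bibitem{CZ} Z.~Cai and Y.~Zhang. On the exact orders of critical value in finitary random interlacements. \emph{Stochastic Process. Appl.}, 159, 2023.

\bibitem{CD} J.~T. Cox and R.~Durrett. Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. \emph{Math. Proc. Cambridge Philos. Soc.}, 93:151--162, 1983.

\bibitem{DHH} M.~Deijfen, R.~van~der Hofstad, and G.~Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:817--838, 2013.

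\bibitem{DE} A.~Dvoretzky and P.~Erd\H{o}s. Some problems on random walk in space. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, pages 353--367, 1951.

\bibitem{EP} D.~Erhard and J.~Poisat. Asymptotics of the critical time in Wiener sausage percolation with a small radius. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 13, 2016.

\bibitem{Gou} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.}, 36:1209--1220, 2008.

\bibitem{GLM} P.~Gracar, L.~L\"uchtrath, and P.~M\"orters. Percolation phase transition in weight-dependent random connection models. \emph{Adv. in Appl. Probab.}, 53:1090--1114, 2021.

\bibitem{GM} P.~Gracar and C.~M\"onch. Spatial preferential attachment models: robustness revisited. arXiv:2610.29853, 2026.

\bibitem{HM} C.~Hirsch and C.~M\"onch. Distances and large deviations in the spatial preferential attachment model. \emph{Bernoulli}, 26:927--947, 2020.

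\bibitem{JM} E.~Jacob and P.~M\"orters. Robustness of scale-free spatial networks. \emph{Ann. Probab.}, 45:1680--1722, 2017.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Law} G.~F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{PR} G.~Pete and S.~Rokob. Nonamenable Poisson zoo. arXiv preprint, 2025.

\bibitem{RR} B.~R\'ath and S.~Rokob. Percolation of worms. \emph{Stochastic Process. Appl.}, 152:233--288, 2022.

\bibitem{Rog} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.}, 6:94--97, 1961.

\end{thebibliography}

\end{document}
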